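\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\def\bbR{{\mathbb R}}
\def\bbZ{{\mathbb Z}}
\def\bbN{{\mathbb N}}
\def\bbT{{\mathbb T}}
\def\bfp{{\boldsymbol P}}

\begin{document}
\title{\textbf{Random Forests and Non-Classification up to Orbit Equivalence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle\thispagestyle{empty}

Let $\Gamma$ be a countable group and let $(X,\mu)$ be a non-atomic
standard probability space. The measure preserving actions of $\Gamma$
on $(X,\mu)$ form a Polish space $A(\Gamma,X,\mu)$ in the weak topology
(see Kechris \cite{K}). Two actions are {\it orbit equivalent} (OE) if
some measure space isomorphism carries the orbits of one onto the orbits
of the other. An equivalence relation is {\it classifiable by countable
structures} if it is Borel reducible to isomorphism on the space $X_L$
of countable models of some countable language $L$. As usual, $E_0$ is
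eventual equality on $2^\bbN$.

We give a short proof of the following theorem of Epstein, Ioana,
Kechris and Tsankov (\cite{IKT}, Theorem 5, restated there as 3.12).

\medskip
\noindent{\bf Theorem 1}. {\it For every non-amenable countable group
$\Gamma$, the relation {\rm OE} on the free, mixing actions in
$A(\Gamma,X,\mu)$ admits a Borel reduction from $E_0$ and is not
classifiable by countable structures.}

\medskip
The proof in \cite{IKT} starts from the theorem of Gaboriau-Lyons
\cite{GL}, which places a free, ergodic action of $F_2$ inside the orbits
of an action of $\Gamma$. A second percolation argument improves this
pair of actions so that Epstein's co-induction \cite{E} always yields
mixing actions. These are told apart by a lemma of Ioana \cite{I1}, based
on relative property (T), together with the turbulence of the irreducible
representations of $F_2$. The later treatments and extensions of
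Epstein's theorem that we know (Houdayer \cite{HO}, Bowen-Hoff-Ioana
\cite{BHI}, Gardella-Lupini \cite{GAL}) also go through an action of
$F_2$ and a form of property (T). Thom \cite{TH} simplified the first
step of \cite{GL}, the construction of a random forest of large degree.
To pass from the forest to $F_2$ one still needs an ergodicity theorem
for the clusters and the theory of cost.

Our proof stops at the forest. In Section 1 we obtain, by counting paths,
an invariant random forest on $\Gamma$ of expected degree at least 5, and
we show that labelling its trees produces mixing actions. In Section 2
the labels are points of $\bbT^2$, moved along the edges by affine maps
that depend on a parameter $t$. An inequality for quadratic polynomials
shows that two labellings with different parameters cannot stay close on
a graph of expected degree greater than 4. By separability, this already
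gives continuum many orbit inequivalent free, mixing actions. In
Section 3 we choose $t$ at random and prove the next result, from which
Theorem 1 follows by Baire category.

\medskip
\noindent{\bf Theorem 2}. {\it Let $\Gamma$ be a non-amenable countable
group. There is a Borel map $\nu\mapsto b_\nu$ from the probability
measures on $[0,1]$ to the free, mixing actions in $A(\Gamma,X,\mu)$ such
that:

(i) If $\nu,\nu'$ have the same null sets, then $b_\nu,b_{\nu'}$ are
isomorphic.

(ii) If $\{\nu_i\}_{i\in I}$ are pairwise singular and the actions
$b_{\nu_i}$ are pairwise {\rm OE}, then $I$ is countable.}

\medskip
Besides routine measure theory and descriptive set theory, Theorem 2 uses
only Kesten's criterion for amenability and two textbook properties of
Poisson processes. To deduce Theorem 1 we add Kakutani's theorem on
product measures and Hjorth's turbulence theorem, applied to the
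translation action of $\ell^2$ on $\bbR^\bbN$. We do not use the
Gaboriau-Lyons theorem, indistinguishability of clusters, cost, relative
property (T) or representations of $F_2$.

\medskip
{\bf Remark.} Several of the ideas are borrowed. The count of cycles in
1.1 is that of Thom \cite{TH}, adapted to a cruder forest; such spectral
estimates go back to Benjamini-Schramm \cite{BS} and
Pak--Smirnova-Nagnibeda \cite{PS}. Epstein-Monod \cite{EM} used forests
in place of free subgroups for a different problem. The labelling in
Section 1, {\bf (B)} is Epstein's co-induction with trees in place of
$F_2$-orbits, and the reason it is mixing is the one found in \cite{IKT},
3.3. The use of separability follows Hjorth \cite{H2}, Gaboriau-Popa
\cite{GP} and Ioana \cite{I1}. Tracking the small difference of two
points under linear maps is the mechanism behind relative property (T)
for $\bbZ^2\rtimes{\rm SL}_2(\bbZ)$; see Ioana \cite{I2} and Ioana-Shalom
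\cite{IS} for its ergodic-theoretic form. Measure classes were used for
non-classification by Kechris-Sofronidis \cite{KS} and, in orbit
equivalence, by T\"ornquist \cite{TO}. What we believe to be new is
Section 2, where the parameter is put in the translation part of the maps
and rigidity becomes a count of edges.

\medskip
Section 4 is independent of the rest. It contains a short proof of the
proximity theorem for subequivalence relations with which \cite{IKT}
begins. Null sets are discarded without comment throughout.

\section{Random forests and mixing actions}

{\bf (A)} In Sections 1--3, $\Gamma$ is a fixed non-amenable countable
group. By Kesten's criterion \cite{KE}, there is a symmetric, finitely
supported probability measure $m$ on $\Gamma$ such that convolution by
$m$ has norm $<1$ on $\ell^2(\Gamma)$. Put $p=6m^{*k}$, where $k$ is so
large that convolution by $p$ has norm $\leq\frac12$. Then
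\begin{equation}
\sum_{\gamma\in\Gamma}p(\gamma)=6,\qquad
\Vert p^{*n}\Vert_\infty\leq\Vert p^{*n}\Vert_2\leq 2^{-n}\quad(n\geq 0).
\label{p}
\end{equation}
Let $S=\{s\neq 1:p(s)>0\}$, a finite symmetric set.

Let $\Omega$ be the space of all functions $u$ from the two-element
subsets of $\Gamma$ to $[0,1]$, with the product $\bfp$ of Lebesgue
measures and the action
\[
(\gamma\cdot u)(\{g,h\})=u(\{g\gamma,h\gamma\}).
\]
This action is free, because the coordinates of $u$ are a.s.\ distinct
and each $\gamma\neq1$ moves some pair. It is mixing, because a finite
set of pairs is disjoint from its translate by $\gamma$ for all but
finitely many $\gamma$.

Call $\{g,h\}$ an {\it open edge} if $u(\{g,h\})<p(hg^{-1})$. Every open
edge has the form $\{g,sg\}$ with $s\in S$. Let $\omega(u)$ be the graph
on $\Gamma$ consisting of the open edges that lie on no open cycle. It is
a forest, and $\{g,h\}\in\omega(\gamma\cdot u)$ iff
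$\{g\gamma,h\gamma\}\in\omega(u)$. Its components, including the isolated
vertices, will be called {\it trees}. Let $\tau(\gamma)$ be the
probability that $1$ and $\gamma$ are in the same tree.

\medskip
\noindent{\bf Lemma 1.1}. {\it The expected degree of $1$ in $\omega(u)$
is at least $5$, and $\tau(\gamma)\rightarrow0$ as
$\gamma\rightarrow\infty$.}

\medskip
{\bf Proof}. A path $g_0,\dots,g_n$ with distinct edges is open with
probability $\prod_{i=1}^np(g_ig_{i-1}^{-1})$. The sum of these products
over all sequences with $g_0=1$, $g_n=\gamma$ is $p^{*n}(\gamma)$.

The expected number of open edges at $1$ is $6-p(1)$. Each one that is
not in $\omega(u)$ is the first edge of an open cycle starting at $1$. So
by (\ref{p}) the expected degree is at least
\[
6-p(1)-\sum_{n\geq3}p^{*n}(1)\geq6-\sum_{n\geq1}2^{-n}=5.
\]
Similarly $\tau\leq\sum_{n\geq0}p^{*n}$, and this function is in
$\ell^2(\Gamma)$ by (\ref{p}).\hfill$\dashv$

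\medskip
{\bf (B)} An {\it $S$-space} is a standard Borel space $Y$ with Borel
automorphisms $T_s$, $s\in S$, such that $T_{s^{-1}}=T_s^{-1}$. Let
$\rho$ be a probability measure on $Y$ preserved by every $T_s$.

Given $u\in\Omega$, label $\Gamma$ at random as follows. Take as the root
of each tree its first vertex in a fixed enumeration of $\Gamma$. Give
the roots independent labels with law $\rho$, and extend the labelling in
the unique way that satisfies
\begin{equation}
\eta_{sg}=T_s(\eta_g)\quad\text{whenever }\{g,sg\}\in\omega(u).
\label{rule}
\end{equation}
Let $\rho_u$ be the law of $\eta\in Y^\Gamma$. Any two labels in a tree
are related by a $\rho$-preserving bijection that depends only on the
path between their vertices. Hence every label has law $\rho$, and
$\rho_u$ does not depend on the choice of roots. It follows that the
shift $(\gamma\cdot\eta)_g=\eta_{g\gamma}$ sends $\rho_u$ to
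$\rho_{\gamma\cdot u}$. So the diagonal action of $\Gamma$ on
$\Omega\times Y^\Gamma$ preserves the non-atomic probability measure
\[
\hat\rho=\int(\delta_u\times\rho_u)\,d\bfp(u).
\]
We denote this measure preserving action by $b(Y,\rho)$. An isomorphism
$(Y,\rho)\rightarrow(Y',\rho')$ that intertwines the maps $T_s$, applied
to each label, gives an isomorphism of $b(Y,\rho)$ with $b(Y',\rho')$.

\medskip
\noindent{\bf Proposition 1.2}. {\it The action $b(Y,\rho)$ is free and
mixing.}

\medskip
{\bf Proof}. It is free because it has $\Omega$ as a factor. Let
$K\subseteq\Gamma$ be finite, and let $F,G$ be Borel functions of
$(u,\eta)$, bounded by $1$, that depend only on $u$ and $\eta|K$. As $K$
varies, such functions span a dense subspace of $L^2(\hat\rho)$. Put
$\bar F(u)=\int F(u,\eta)\,d\rho_u(\eta)$, and define $\bar G$ likewise.
If no tree of $\omega(u)$ meets both $K$ and $K\gamma$, then
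$F\circ\gamma$ and $G$ are independent under $\rho_u$. Therefore
\[
\left|\int(F\circ\gamma)G\,d\hat\rho-\int(\bar F\circ\gamma)\bar G\,d\bfp\right|
\leq2\sum_{g,h\in K}\tau(h\gamma g^{-1}).
\]
As $\gamma\rightarrow\infty$, the right side tends to $0$ by 1.1. Since
$\Omega$ is mixing, the second integral tends to
$\int\bar F\,d\bfp\int\bar G\,d\bfp=\int F\,d\hat\rho\int G\,d\hat\rho$.
\hfill$\dashv$

\section{Affine maps of the torus and orbit equivalence}

{\bf (A)} Let $\bbT=\bbR/\bbZ$, let $\lambda$ be Haar measure on
$\bbT^2$, and put $W=\bbT^2\times[0,1]$. Choose distinct numbers
$n_s\in\{3,9,27,\dots\}$ for $s\in S$. Define bijections of $W$ by
\[
B_s(x,y,t)=(x,\;y+n_sx+n_s^2t,\;t),\qquad\sigma(x,y,t)=(y,x,t),
\]
and put $A_s=B_{s^{-1}}^{-1}\,\sigma\,B_s$. Then $A_{s^{-1}}=A_s^{-1}$,
so $W$ is an $S$-space. Each $A_s$ leaves $t$ unchanged and preserves
$\lambda\times\nu$ for every probability measure $\nu$ on $[0,1]$. The
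only other fact we need is that
\begin{equation}
\text{the first coordinate of }A_s(x,y,t)\text{ is }y+n_sx+n_s^2t\pmod 1.
\label{first}
\end{equation}

Say that a measure preserving action of $\Gamma$ on $(X,\mu)$
{\it carries} $\nu$ if there are a Borel map $f:X\rightarrow W$ and Borel
sets $D_s\subseteq X$, $s\in S$, such that:

\smallskip
(a) $s\cdot D_s=D_{s^{-1}}$ for each $s$, and
$\sum_{s\in S}\mu(D_s)\geq5$;

(b) $f(s\cdot z)=A_s(f(z))$ for $z\in D_s$;

(c) the last coordinate of $f$ has law $\nu$.

\medskip
\noindent{\bf Lemma 2.1}. {\it Let $(Y,\rho)$ be as in Section 1,
{\rm{\bf (B)}}. Suppose that $q:Y\rightarrow W$ is Borel, $qT_s=A_sq$ for
all $s\in S$, and $q_*\rho=\lambda\times\nu$. Then $b(Y,\rho)$ carries
$\nu$.}

\medskip
{\bf Proof}. Put $f(u,\eta)=q(\eta_1)$ and
$D_s=\{(u,\eta):\{1,s\}\in\omega(u)\}$. We have
$\{1,s^{-1}\}\in\omega(s\cdot u)$ iff $\{s,1\}\in\omega(u)$, so (a)
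follows from 1.1. Since $(s\cdot\eta)_1=\eta_s$, (b) follows from
(\ref{rule}). Finally (c) holds because $\eta_1$ has law $\rho$.
\hfill$\dashv$

\medskip
{\bf (B)} We now show that an OE class carries few measures. This rests
on the following inequality.

\medskip
\noindent{\bf Lemma 2.2}. {\it Let $x,y,t\in\bbR$ with $t\neq0$. Then at
most two numbers $n\in\{3,9,27,\dots\}$ satisfy $|y+nx+n^2t|\leq|x|$.}

\medskip
{\bf Proof}. Suppose that $k<l<n$ all do. Subtract the values of the
polynomial at $k$ and $l$ and divide by $l-k\geq6$, and do the same for
$l$ and $n$. This gives
\[
|x+(k+l)t|\leq\tfrac13|x|,\qquad|x+(l+n)t|\leq\tfrac13|x|.
\]
Hence $(l+n)|t|\leq\frac43|x|\leq2(k+l)|t|$. This is impossible, as
$l+n\geq3(k+l)$ and $t\neq0$.\hfill$\dashv$

\medskip
\noindent{\bf Theorem 2.3}. {\it Let $\{a_i\}_{i\in I}$ be pairwise
{\rm OE} measure preserving actions of $\Gamma$, and suppose that $a_i$
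carries $\nu_i$. If the measures $\nu_i$ are pairwise singular, then $I$
is countable.}

\medskip
{\bf Proof}. Suppose that $I$ is uncountable. Replacing the $a_i$ by
isomorphic copies, we may assume that they all act on $(X,\mu)$ with the
same orbits as one fixed action $a$. Choose Borel maps
$c^i_s:X\rightarrow\Gamma$ with $a_i(s)z=a(c^i_s(z))z$, and let
$f_i,D^i_s$ witness that $a_i$ carries $\nu_i$. Collect these data in one
map
\[
\Phi_i=\big((c^i_s)_{s\in S},\;(\chi_{D^i_s})_{s\in S},\;f_i\big):
X\rightarrow\Gamma^S\times\{0,1\}^S\times W.
\]
Give the target the maximum of the coordinate metrics, with distinct
points of the discrete factors at distance $1$. Fix $\epsilon>0$ such
that $2|S|\epsilon<1$ and $(2+n_s+n_s^2)\epsilon<1$ for all $s\in S$.

The measurable maps from $X$ to a separable metric space form a separable
metric space under convergence in measure. So there are $i\neq j$ and a
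Borel set $C$ with $\mu(C)>1-\epsilon$ on which $\Phi_i$ and $\Phi_j$ are
at distance $<\epsilon$. For $z\in C$, let
\[
(x(z),y(z),t(z))\in(-\epsilon,\epsilon)^3
\]
represent the difference $f_i(z)-f_j(z)$. Since $\nu_i\perp\nu_j$, (c)
gives $t(z)\neq0$ a.e.\ on $C$.

Write $s\cdot z$ for $a_i(s)z$, and put
\[
G_s=\{z\in D^i_s:z\in C\text{ and }s\cdot z\in C\}.
\]
By (a) we have $s\cdot G_s=G_{s^{-1}}$ and
\begin{equation}
\sum_{s\in S}\mu(G_s)\geq5-2|S|\epsilon>4.
\label{big}
\end{equation}
Let $z\in G_s$. As $z\in C$, also $z\in D^j_s$ and $a_j(s)z=s\cdot z$. So
(b) applies to both $f_i$ and $f_j$, and (\ref{first}) gives
\[
x(s\cdot z)=y(z)+n_sx(z)+n_s^2t(z)
\]
modulo $1$. The two sides differ by less than
$(2+n_s+n_s^2)\epsilon<1$, so they are equal in $\bbR$.

Now direct each edge towards an endpoint where $|x|$ is least, that is,
put
\[
H_s=\{z\in G_s:|x(s\cdot z)|\leq|x(z)|\}.
\]
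If $z\in G_s\setminus H_s$, then $s\cdot z\in H_{s^{-1}}$, so
$\mu(G_s)\leq\mu(H_s)+\mu(H_{s^{-1}})$. By 2.2, almost every $z$ lies in
at most two of the sets $H_s$. Thus
\[
\sum_{s\in S}\mu(G_s)\leq2\sum_{s\in S}\mu(H_s)\leq4,
\]
which contradicts (\ref{big}).\hfill$\dashv$

\medskip
{\bf Remark 2.4}. By 1.2, 2.1 and 2.3, the actions
$b(W,\lambda\times\delta_t)$, $t\in[0,1]$, are free and mixing, and each
is OE to only countably many of the others. So Epstein's theorem
\cite{E}, that $\Gamma$ has continuum many orbit inequivalent free,
ergodic actions, is proved at this point.

\section{Non-classification}

{\bf (A)} We need actions that depend only on the measure class of $\nu$.
Poisson processes provide them, because a change of density can be
absorbed by rescaling time. We use two standard facts (Kingman \cite{KI},
2.3, 4.1 and 5.2). Below $dr$ is Lebesgue measure on $(0,\infty)$.

\smallskip
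(P1) Let $\kappa$ be a probability measure on $W$. Suppose that
$w_1,w_2,\dots$ have law $\kappa$, that $r_1,r_2-r_1,r_3-r_2,\dots$ are
exponential with mean $1$, and that all these variables are independent.
Then $\{(w_n,r_n):n\geq1\}$ is a Poisson process on $W\times(0,\infty)$
with intensity $\kappa\times dr$.

(P2) A Borel automorphism $\Theta$ sends a Poisson process with intensity
$M$ to a Poisson process with intensity $\Theta_*M$.

\medskip
{\bf Proof of Theorem 2}. Let $Y$ be the space of sequences
$(w_n,r_n)_{n\geq1}$ in $W\times(0,\infty)$ with $r_n$ strictly
increasing to $\infty$. We identify such a sequence with the set of its
terms. Make $Y$ an $S$-space by letting $T_s$ apply $A_s$ to every $w_n$.
Let $\rho^\nu$ be the law on $Y$ described in (P1), for
$\kappa=\lambda\times\nu$. It is preserved by each $T_s$, and we put
\[
b_\nu=b(Y,\rho^\nu).
\]
This action is free and mixing by 1.2. It carries $\nu$, by 2.1 with
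$q=w_1$. So (ii) follows from 2.3.

For (i), let $h:[0,1]\rightarrow(0,\infty)$ be a Borel version of
$d\nu/d\nu'$. The map
\[
\Theta(x,y,t,r)=(x,y,t,h(t)r)
\]
is a Borel automorphism of $W\times(0,\infty)$, and it commutes with
every $A_s\times{\rm id}$. It sends $\lambda\times\nu\times dr$ to
$\lambda\times(\frac1h\nu)\times dr=\lambda\times\nu'\times dr$. By (P1)
and (P2), applied to $\Theta$ and $\Theta^{-1}$, taking images under
$\Theta$ defines a.e.\ an isomorphism
$(Y,\rho^\nu)\rightarrow(Y,\rho^{\nu'})$. It commutes with every $T_s$,
so $b_\nu$ and $b_{\nu'}$ are isomorphic.

It remains to move the actions to one probability space, which we take to
be $[0,1]$ with Lebesgue measure $\mu$. They are all given by the same
Borel action on $Z=\Omega\times Y^\Gamma$. Only the non-atomic invariant
measure $m_\nu$ varies, and by construction it is a Borel function of
$\nu$. Identify the Borel space $Z$ with $[0,1]$. Then
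$F_\nu(z)=m_\nu([0,z])$ is an isomorphism
$(Z,m_\nu)\rightarrow([0,1],\mu)$, with inverse
$Q_\nu(v)=\min\{z:F_\nu(z)\geq v\}$. For each $\gamma$, the map
$(\nu,v)\mapsto F_\nu(\gamma\cdot Q_\nu(v))$ is Borel. By Fubini's
theorem, the transported action is a Borel function of $\nu$ with values
in $A(\Gamma,X,\mu)$.\hfill$\dashv$

\medskip
{\bf (B)} We recall two general theorems. For $\alpha\in\bbR^\bbN$, let
$\nu_\alpha$ be the product of the normal laws $N(\alpha_n,1)$, moved to
$[0,1]$ by a fixed Borel isomorphism. The map $\alpha\mapsto\nu_\alpha$
is Borel. The Hellinger affinity of $N(\alpha_n,1)$ and $N(\beta_n,1)$ is
$e^{-(\alpha_n-\beta_n)^2/8}$, so Kakutani's theorem \cite{KA} says:

\smallskip
(K) {\it The measures $\nu_\alpha,\nu_\beta$ have the same null sets if
$\alpha-\beta\in\ell^2$, and are singular otherwise.}

\smallskip
A continuous action of a Polish group on a Polish space is
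{\it turbulent} if its orbits are dense and meager and its local orbits
are somewhere dense. Here a local orbit is the set of points that can be
reached from a given point, without leaving a given open neighborhood of
it, by steps from a given neighborhood of the identity. The translation
action of $\ell^2$ on $\bbR^\bbN$ is the standard example. The cosets of
$\ell^2$ are dense and meager, and two points of a convex open set that
lie in the same coset are joined by arbitrarily small steps along a
segment. For this action, Hjorth's turbulence theorem (\cite{H1}, 3.18)
says:

\smallskip
(H) {\it If $\Psi:\bbR^\bbN\rightarrow X_L$ is Borel and
$\Psi(\alpha)\cong\Psi(\beta)$ whenever $\alpha-\beta\in\ell^2$, then
$\Psi$ maps a comeager set into one isomorphism class.}

\medskip
{\bf Proof of Theorem 1}. Define an equivalence relation on $\bbR^\bbN$
by
\[
\alpha R\beta\Leftrightarrow b_{\nu_\alpha}\text{ and }b_{\nu_\beta}
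\text{ are OE}.
\]
By (K) and Theorem 2 (i), every $R$-class is a union of cosets of
$\ell^2$. By (K) and Theorem 2 (ii), it contains only countably many
cosets. So every $R$-class is meager. If OE on the free, mixing actions
were classifiable by countable structures, then composing the
classification with $\alpha\mapsto b_{\nu_\alpha}$ and applying (H) would
give a comeager $R$-class, a contradiction.

For the reduction of $E_0$ we use a standard construction (compare
Becker-Kechris \cite{BK}, 3.4.5). Let $R'$ be the restriction of $R$ to
$2^\bbN\subseteq\bbR^\bbN$. For $\alpha,\beta\in2^\bbN$ we have
$\alpha-\beta\in\ell^2$ iff $\alpha E_0\beta$, so $R'$ contains $E_0$ and
has countable classes. It is analytic, since OE is, and hence it is
meager by the Kuratowski-Ulam theorem. Fix dense open sets
$U_0\supseteq U_1\supseteq\cdots$ in $2^\bbN\times2^\bbN$ whose
intersection is disjoint from $R'$.

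Write $[w]$ for the set of sequences that extend a binary word $w$.
Choose recursively non-empty words $v_n^0,v_n^1$ of the same length $l_n$
such that
\[
[wv_n^0]\times[w'v_n^1]\subseteq U_n
\]
for all words $w,w'$ of length $l_0+\dots+l_{n-1}$. This is done by
treating the finitely many pairs $(w,w')$ in turn and extending
$v^0_n,v^1_n$ each time, using that $U_n$ is dense and open. Define a
continuous map $\theta:2^\bbN\rightarrow2^\bbN$ by
\[
\theta(\alpha)=v_0^{\alpha_0}v_1^{\alpha_1}v_2^{\alpha_2}\cdots.
\]
If $\alpha E_0\beta$, then $\theta(\alpha)E_0\theta(\beta)$, so
$\theta(\alpha)R'\theta(\beta)$. Otherwise, after exchanging $\alpha$ and
$\beta$ if necessary, $(\alpha_n,\beta_n)=(0,1)$ for infinitely many $n$.
Then $(\theta(\alpha),\theta(\beta))$ lies in infinitely many $U_n$,
hence in all of them, and so it is not in $R'$. Thus
$\alpha\mapsto b_{\nu_{\theta(\alpha)}}$ is a Borel reduction of $E_0$ to
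OE.\hfill$\dashv$

\medskip
{\bf Remark 3.1}. Parameters in the same coset of $\ell^2$ give
isomorphic actions. So the same proof, with the same $\theta$, gives
Theorem 1 for every equivalence relation that lies between isomorphism
and OE.

\section{Subequivalence relations}

For a countable, measure preserving equivalence relation $E$ on
$(X,\mu)$ and an automorphism $T$ of $(X,\mu)$, put
$\varphi_E(T)=\mu(\{x:T(x)Ex\})$. We write $[F]$ for the full group of an
equivalence relation $F$. The next result is Theorem 1 of \cite{IKT},
where (ii) appears with the constant $4$ in place of $2$. We use the same
invariant vector as that paper. Reading it as a weight on the $E$-classes
makes the ergodic decomposition argument of \cite{IKT}, 2.6 unnecessary.

\medskip
\noindent{\bf Theorem 4.1}. {\it Let $F$ be the orbit equivalence
relation of a measure preserving action of a countable group $\Gamma$ on
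$(X,\mu)$. Let $E$ be as above, and put
$c=\inf_{\gamma\in\Gamma}\varphi_E(\gamma)$.

(i) If $E\subseteq F$ and $c>0$, then there are an integer $m\leq1/c$ and
an $E$-invariant Borel set $A$ with $\mu(A)>0$ such that every
$F|A$-class consists of exactly $m$ $E$-classes.

(ii) $\varphi_E(T)\geq1-2(1-c)$ for every $T\in[F]$.}

\medskip
{\bf Proof}. Replacing $E$ by $E\cap F$ does not change $\varphi_E$ on
$[F]$, so assume that $E\subseteq F$. Consider the Hilbert space of
measurable functions $\xi(x,C)$, where $C$ is an $E$-class inside
$[x]_F$, with $\Vert\xi\Vert^2=\int\sum_C|\xi(x,C)|^2d\mu(x)<\infty$. The
group acts unitarily on it by
$(\gamma\cdot\xi)(x,C)=\xi(\gamma^{-1}\cdot x,C)$. For
$\xi_0(x,C)=\chi_C(x)$ we have
$\langle\gamma\cdot\xi_0,\xi_0\rangle=\varphi_E(\gamma)\geq c$.

Let $\xi$ be the shortest vector in the closed convex hull of
$\Gamma\cdot\xi_0$. It is invariant and non-negative, and
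$\langle\xi,\xi_0\rangle\geq c$. By Fatou's lemma,
$\sum_C\xi(x,C)\leq1$. Put $w(x)=\xi(x,[x]_E)$, so that
$\int w\,d\mu\geq c$. Invariance gives $\xi(x,[y]_E)=w(y)$ whenever
$xFy$. Thus $w$ is constant on $E$-classes, and its values on the
$E$-classes inside one $F$-class have sum at most $1$.

For (i), the set $\{x:w(x)\geq c\}$ is $E$-invariant, has positive
measure, and contains at most $1/c$ $E$-classes from each $F$-class.
Partition it according to this number, and let $A$ be a piece of positive
measure.

For (ii), the non-negative function $(1-w(x))+(1-w(T(x)))$ is at least
$1$ wherever $x$ and $T(x)$ are not $E$-equivalent. Integrating gives
$1-\varphi_E(T)\leq2(1-c)$.\hfill$\dashv$

\end{document}
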